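\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\TT{\mathbb{T}}
\def\Fq{\mathbb{F}_q}
\def\Gm{\mathbb{G}_m}
\def\Ql{\overline{\mathbb{Q}}_\ell}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\cZ{\mathcal{Z}}
\def\frg{\mathfrak{g}}
\def\frh{\mathfrak{h}}
\def\frl{\mathfrak{l}}
\def\frp{\mathfrak{p}}
\def\frs{\mathfrak{s}}
\def\fru{\mathfrak{u}}
\def\frz{\mathfrak{z}}
\def\sA{\mathsf{A}}
\def\sC{\mathsf{C}}
\def\sI{\mathsf{I}}
\def\sT{\mathsf{T}}
\def\sltwo{\mathfrak{sl}_2}
\def\la{\lambda}
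\def\ph{\varphi}
\def\si{\sigma}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\Sto}{Sto}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\codim}{codim}

\title[Irreducible $G$-connections]{A Frobenius formula for irreducible $G$-connections and the Deligne--Simpson problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be any connected reductive group. We give a necessary and sufficient condition for the existence of an irreducible $G$-connection on a curve with prescribed formal types at finitely many points. The singularities may be regular or irregular, ramified or not, and no genericity is assumed. In particular, the condition decides when given conjugacy classes contain elements with product one that lie in no common proper parabolic subgroup. It comes from an exact formula for the number of irreducible solutions over a finite field, as an alternating sum of Frobenius character sums indexed by Levi subgroups and $\sltwo$-triples. The main step is a count of points on null cones of Hamiltonian spaces.
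\end{abstract}

\maketitle
\tableofcontents

\section{The Deligne--Simpson problem for reductive groups}

\subsection{The problem}
Let $C_1,\dots,C_k$ be conjugacy classes in a connected complex reductive group $G$. The Deligne--Simpson problem asks when there are $h_i\in C_i$ with $h_1\cdots h_k=1$ that form an \emph{irreducible} tuple, meaning that no proper parabolic subgroup contains them all. Such tuples are the monodromies of irreducible $G$-connections on $\PP^1$ with regular singularities. In the irregular version, formal types take the place of conjugacy classes.

For $\GL_n$ the problem was studied by Simpson \cite{Si}, Katz \cite{Kat} and Kostov \cite{Ko}. Crawley-Boevey \cite{CB} solved its additive form in terms of the roots of a quiver, and Hiroe \cite{Hi} extended this to unramified irregular singularities. The multiplicative root criterion was proved sufficient by Crawley-Boevey and Shaw \cite{CS}, and necessary by Crawley-Boevey and Hubery \cite{CH} and by Shu \cite{Sh}. Hennecart \cite{He} gave another proof, and posed the problem for reductive groups in \cite[\S6]{He}.

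For general $G$ there is no quiver. Jakob and Yun \cite{JY} found criteria, in terms of rational Cherednik algebras and affine Springer fibers, for connections on $\PP^1$ with one isoclinic and one regular singularity. Kamgarpour and Whitbread \cite{KW} completed the exceptional types in that case by counting points. Point counts for generic conjugacy classes appear in \cite{HLR,KNWG}. In these works irreducibility is either automatic or not required. For arbitrary classes, the formula of Frobenius counts reducible and irreducible solutions together, and the reducible ones may dominate. The purpose of this paper is to separate them.

\subsection{Main result (regular singularities)}
We first state the result in the classical setting. The definitions and the general statements follow.

\begin{theorem}[Special case of Theorems \ref{th:count} and \ref{th:DS}]
Let $C_1,\dots,C_k$ be arbitrary conjugacy classes in a connected complex reductive group $G$, and take a sufficiently general reduction of these data to a finite field. The following are equivalent:
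\begin{itemize}
\item There is an irreducible tuple in $C_1\times\cdots\times C_k$ with product one.
\item The alternating sum of character sums on the right of \eqref{eq:count} is nonzero over some finite extension $\Fq$ of that field.
\end{itemize}
Up to sign, that sum is the exact number of irreducible solutions over $\Fq$.
\end{theorem}

\subsection{Setup}\label{ss:setup}
Fix a compact Riemann surface of genus $g$ with $k$ marked points. At the $i$th point choose a local coordinate $z$ and a finite set $\Xi_i$ of exponential factors, that is, of polynomials without constant term in a root of $z^{-1}$. We assume that $\Xi_i$ is stable under $a\mapsto a^+$, where $a^+(z)=a(e^{2\pi\sqrt{-1}}z)$. Let $\TT_i$ be the split torus with character group $\ZZ\Xi_i$.

Let $0\le d_1<\dots<d_r<2\pi$ be the directions along which some nonzero difference of two elements of $\Xi_i$ has real negative leading term. Let $\Sigma_j$ be the set of nonzero $a\in\ZZ\Xi_i$ whose leading term is real and negative along $d_j$. These data depend on $i$.

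Let $G\subset\GL_n$ be reductive, not necessarily connected. Define $Y_i(G)$ to be the variety of tuples $y=(\theta,h,S_1,\dots,S_r)$, where
\begin{itemize}
\item $\theta:\TT_i\to G$ is a homomorphism whose weights on the standard representation lie in $\Xi_i$; it defines a grading $\frg=\bigoplus_a\frg_a$;
\item $h\in G$ carries each weight space of weight $a$ to that of weight $a^+$;
\item $S_j$ lies in the Stokes group $\Sto_j(\theta)=\exp\bigl(\bigoplus_{a\in\Sigma_j}\frg_a\bigr)$.
\end{itemize}
We call $(\theta,h)$ the \emph{formal part} of $y$, and put $M(y)=hS_r\cdots S_1$. A regular singularity corresponds to $\Xi_i=\{0\}$, and then $Y_i(G)=G$. Put
\[
Y(G)=G^{2g}\times\prod_{i=1}^kY_i(G),\qquad
\Pi(y)=\prod_{j=1}^g[\alpha_j,\beta_j]\prod_{i=1}^kM(y_i).
\]
This is an affine variety on which $G$ acts by conjugation. For a subgroup $P$, let $Y(P)$ and $Y_i(P)$ consist of the tuples whose entries, including the images of the $\theta$'s, lie in $P$. If $G$ is connected, we call $y$ \emph{irreducible} if, over an algebraic closure, it lies in $Y(P)$ for no proper parabolic $P$.

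For connected complex $G$, the Riemann--Hilbert correspondence \cite{MR,BY} identifies $G$-orbits on $\Pi^{-1}(1)$ with algebraic $G$-connections on the punctured curve whose exponential factors lie in the $\Xi_i$. It preserves irreducibility. A \emph{formal type} is a conjugacy class of formal parts.

\subsection{Conventions over finite fields}\label{ss:conv}
Fix $g$, $k$, $n$ and the $\Xi_i$. In counting statements, $G$ is a reductive subgroup of $\GL_n$ over $\Fq$, defined by equations of degree at most $n$. The characteristic $p$ is assumed larger than a constant depending only on the fixed data.

These groups form a constructible family over $\ZZ$, so constructible properties that hold in characteristic zero hold for them. We use this for the exponential map, the nondegeneracy of the trace form $\langle-,-\rangle$, the separability of orbits and the theory of $\sltwo$-triples. We also use it for two results of invariant theory. The stabilizer of a point with closed orbit is reductive. If a torus or an $\SL_2$ fixes $y$, then the orbit of $y$ under its centralizer is closed if and only if $Gy$ is closed \cite{Lu2}. Centralizers are cut out by linear equations, so the reductive centralizers below stay in the family.

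Sums over a variety run over its $\Fq$-points, and $|K|$ means $|K(\Fq)|$. Fix a nontrivial additive character $\psi$ of $\Fq$. For a linear algebraic group $K$ of $\Fq$-rank $\rho$, put
\[
\st(K)=(-1)^{\rho}\,|K^\circ|_p ,
\]
where the subscript denotes the $p$-part.

\subsection{Three counts}
A tuple $F=(F_1,\dots,F_k)$ of functions on the sets $Y_i(G)(\Fq)$ is \emph{admissible} if each $F_i$ is $G(\Fq)$-invariant and depends only on the formal part. For regular singularities these are just class functions. Write $F(y)=\prod_iF_i(y_i)$, and let $G_y$ be the stabilizer of $y$. Summing over $y\in Y(G)$ with $\Pi(y)=1$, define
\begin{gather*}
\sT(G,F)=\sum_yF(y),\qquad
\sC(G,F)=\sum_{Gy\text{ closed}}\st(G_y)F(y),\\
\sI(G,F)=\sum_{y\text{ irreducible}}F(y)\qquad(G\text{ connected}).
\end{gather*}
We want $\sI$. The total count $\sT$ is given, for any invariant functions $F_i$, by the formula of Frobenius:
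\begin{equation}\label{eq:frob}
\sT(G,F)=|G|^{2g-1}\sum_{\chi\in\mathrm{Irr}\,G(\Fq)}\chi(1)^{2-2g-k}\prod_{i=1}^k\ \sum_{y\in Y_i(G)}F_i(y)\chi(M(y)).
\end{equation}

\subsection{Parabolic terms}
Let $\cB(G)$ be the vector building of $G$. Its points are the real cocharacters $\la$ of $\Fq$-split tori, two being identified if they define the same filtration of the standard representation. Let $P_\la=L_\la U_\la$ be the stabilizer of that filtration, with $L_\la$ the centralizer of $\la$. Suppose $\cB(G)$ is partitioned into finitely many relatively open polyhedral cones $c$, and $\Phi$ is a function constant on each. Its Euler integral is the finite sum
\[
\int_{\cB(G)}\Phi=\sum_c(-1)^{\dim c}\,\Phi(c).
\]
For $y\in Y_i(L_\la)$ put $F_{i,\la}(y)=|U_\la|^{-1}\sum F_i(y')$, summed over the lifts $y'\in Y_i(P_\la)$ of $y$. For class functions this is Harish-Chandra restriction. Define
\begin{equation}\label{eq:A}
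\sA(G,F)=\int_{\cB(G)}|U_\la|^{2g+k-1}\,\sT(L_\la,F_\la).
\end{equation}
For connected $G$ this is a sum over the parabolic $\Fq$-subgroups, with signs $\st(Z(L_\la))$. Every term is a character sum \eqref{eq:frob}.

\subsection{Nilpotent terms}\label{ss:nil}
We regard $\sltwo$-triples in $\frg(\Fq)$, including the zero triple, as homomorphisms $\ph:\SL_2\to G$. Let $e=e_\ph$ be the nilpositive element, $\la_\ph$ the associated cocharacter, and $G_\ph$ the centralizer of $\ph$. Let $U_\ph$ be the unipotent group whose Lie algebra is the sum of the \emph{negative} weight spaces of $\la_\ph$. Let $W\subset\frg$ be the space of weight $-1$. Put
\[
d_\ph=\tfrac12\dim(\Ad(G)e)=\dim U_\ph-\tfrac12\dim W.
\]
The form $\langle e,[x,x']\rangle$ on $W$ is symplectic and $G_\ph$-invariant. The map $u\mapsto((\log u)_{-1},\langle\log u,e\rangle)$ is a homomorphism from $U_\ph$ to the Heisenberg group of $W$. Let $\omega$ be the pullback of the Heisenberg--Weil representation with central character $\psi$ \cite{Ge} to $(G_\ph U_\ph)(\Fq)$. It is irreducible on $U_\ph(\Fq)$, and $|U_\ph|/\dim\omega=q^{d_\ph}$. For $y\in Y_i(G_\ph)$ define the \emph{Fourier--Jacobi coefficient}
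\begin{equation}\label{eq:FJ}
F_{i,\ph}(y)=|U_\ph|^{-1}\sum_{y'}F_i(y')\tr\omega(M(y')),
\end{equation}
summed over the lifts $y'\in Y_i(G_\ph U_\ph)$ of $y$. By Lemma \ref{l:adm}, $F_\ph$ is admissible for $G_\ph$.

\begin{theorem}[Main identity]\label{th:id}
For reductive $G$ and admissible $F$,
\[
\sA(G,F)=\sum_{\ph}q^{(2g-2+k)d_\ph}\,\sC(G_\ph,F_\ph),
\]
where $\ph$ runs over all $\sltwo$-triples in $\frg(\Fq)$.
\end{theorem}

The zero triple contributes $\sC(G,F)$, and the other terms involve groups of smaller dimension. So the identity can be solved for $\sC$.

Let $G$ be connected. By a \emph{Levi subgroup} we mean the centralizer of an $\Fq$-torus, split or not. Let $\mathsf m$ be the M\"obius function of the poset of Levi subgroups: $\mathsf m(G)=1$, and $\sum_{L'\supset L}\mathsf m(L')=0$ for $L\ne G$.

\begin{theorem}[Counting irreducible solutions]\label{th:count}
For connected $G$ and admissible $F$,
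\begin{equation}\label{eq:count}
\begin{split}
\st(Z(G))\,\sI(G,F)=\sum_L\mathsf m(L)\sum_{t\ge0}\ \sum_{\ph_1,\dots,\ph_t}&(-1)^tq^{(2g-2+k)(d_{\ph_1}+\dots+d_{\ph_t})}\\
&\times\sA\bigl(L_{\ph_1\cdots\ph_t},(F|_L)_{\ph_1\cdots\ph_t}\bigr).
\end{split}
\end{equation}
Here $L$ runs over the Levi subgroups, and $F|_L$ is the restriction of $F$ to the $Y_i(L)$. Each $\ph_j$ runs over the nonzero triples of $L_{\ph_1\cdots\ph_{j-1}}$. Both $d_{\ph_j}$ and the coefficient \eqref{eq:FJ} are taken in that group.
\end{theorem}

After \eqref{eq:A} and \eqref{eq:frob} are substituted, each term of this finite sum is a product of local factors, one for each singular point. Neither the global equation nor the irreducibility condition remains.

\subsection{The criterion}
Let $\cC_1,\dots,\cC_k$ be formal types for a connected complex reductive group $G$. Choose a split model of $G$ over $\ZZ$, embedded in $\GL_n$ with $n$ large, and models of the $\cC_i$ over a finitely generated ring $R\subset\CC$.

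\begin{theorem}[Existence criterion]\label{th:DS}
There is a dense open subset of $\mathrm{Spec}\,R$ such that, for each of its closed points, the following are equivalent:
\begin{enumerate}
\item There is an irreducible $G$-connection with formal types $\cC_1,\dots,\cC_k$ at the marked points and no other singularities.
\item The right side of \eqref{eq:count}, with $F_i$ the characteristic function of $\cC_i(\Fq)$, is nonzero for some finite extension $\Fq$ of the residue field.
\end{enumerate}
If the connections in (1) form finitely many isomorphism classes, their number is $\limsup_q q^{-\dim G/Z(G)}\,\sI(G,F)$.
\end{theorem}

The last statement decides uniqueness in the rigid case. The additive problem is treated in Theorem \ref{th:add}. Our criterion is a character sum, as in \cite{KW}. We do not reduce it to inequalities of the kind known for $\GL_n$, and we do not make the bound on $p$ explicit.

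\subsection{Method and related work}
We prove Theorem \ref{th:id} one closed orbit at a time. Section \ref{s:cone} counts points on the null cone of a conical Hamiltonian space. Section \ref{s:local} reduces the space of Stokes data to such cones, and Section \ref{s:proof} combines the two. Section \ref{s:ex} contains special cases.

Several ideas come from earlier work. Local models are used for $\GL_n$ in \cite{He}. The null cones for quivers were counted by Bozec, Schiffmann and Vasserot \cite{BSV}, and Theorem \ref{th:cone} is an analogue of their formula. The function $\langle\mu(v),\xi\rangle$ underlies Hausel's arithmetic Fourier transform \cite{Ha}. Our use of it is modelled on dimensional reduction and hyperbolic localization in Donaldson--Thomas theory \cite{KS,Da,BDIKP}. The convexity argument in the building follows Serre \cite{Se}, and the representations $\omega$ are those of Kawanaka's generalized Gelfand--Graev theory \cite{Kaw}. For free groups and $\GL_n$, where there is no relation to impose, irreducible representations were counted by Mozgovoy and Reineke \cite{MoR}.

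\section{Counting points on null cones}\label{s:cone}

For a representation $E$ and a cocharacter, $E_{\ge0}$, $E_{<0}$, etc.\ denote sums of weight spaces. The null cone $\Null(E)$ consists of the vectors whose orbit closure contains $0$. Complexes are bounded constructible complexes of Weil $\Ql$-sheaves. We identify $\Ql$ with $\CC$, and write $\cG(x)$ for the trace of Frobenius on a stalk and $[V]$ for its trace on a complex of vector spaces $V$.

\begin{lemma}\label{l:building}
Let $G$ act linearly on $E$. For $x\in E(\Fq)$ put $D_x=\{\la\in\cB(G):x\in E_{\ge0}\}$.
\begin{enumerate}
\item $\int_{\cB(G)}1=\st(G)$.
\item If $0\ne x\in\Null(E)$, then $\int_{D_x}1=0$.
\item Suppose $Gx$ is closed and separable, with reductive stabilizer $H$. For a cocharacter $\la$ of $H$, the set of $x'\in Gx$ with $\lim_{t\to0}\la(t)x'=x$ is $U_\la x$. Moreover $D_x=\cB(H)$.
\end{enumerate}
\end{lemma}

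\begin{proof}
(1) is the formula for the degree of the Steinberg character as an alternating sum over parabolic subgroups.

(2) By \cite{Ke} there is $\la_0\in\cB(G)$ for which $x\in E_{>0}$. Any $\la\in D_x$ lies in an apartment with $\la_0$. There $D_x$ is a closed convex cone, and it does not contain $-\la_0$ because $x\neq 0$. So the link of $D_x$ contracts along geodesics to $\la_0$. The integral is $1$ minus the Euler characteristic of the link, hence zero.

(3) The attracting set of $x$ in the smooth affine variety $Gx$ is an affine space with tangent space $\frg_{>0}/\frh_{>0}$. The orbit $U_\la x$ is therefore open in it. It is also closed, since $U_\la$ is unipotent. Now let $\la\in D_x$ be integral, and apply this to the limit $x_0\in Gx$ of $x$. The group $U_\la\cap G_{x_0}$ is connected, so Lang's theorem gives $x=ux_0$ with $u\in U_\la(\Fq)$. Then $u\la u^{-1}$ fixes $x$, and it defines the same point of $\cB(G)$ as $\la$. Both $D_x$ and $\cB(H)$ are finite unions of closed rational cones, so they are equal.
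\end{proof}

\begin{lemma}\label{l:homog}
Let a connected group $H$ act transitively on $\cO$, and let $\cL$ be an equivariant complex on $\cO$. Then
\[
\st(H)\,[R\Gamma(\cO,\cL)]=\sum_{e\in\cO}\st(H_e)\cL(e).
\]
\end{lemma}

\begin{proof}
For a connected linear group $K$, the order formula for finite reductive groups and Poincar\'e duality give $[R\Gamma(K,\Ql)]=|K|/\st(K)$. Both the trace and the number of points are multiplicative in torsors under connected groups. This proves the lemma when stabilizers are connected, since the cohomology sheaves of $\cL$ are then constant.

In general choose $e\in\cO(\Fq)$ and put $\Gamma=\pi_0(H_e)$. For $\gamma\in\Gamma$ let $\cO_\gamma\to\cO$ be the $\Gamma$-covering $H/H_e^\circ$, with Frobenius twisted by $\gamma$. Each side of the formula is the average over $\gamma$ of the same expression for $\cO_\gamma$ and the pullback of $\cL$.
\end{proof}

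\subsection{A substitute for vanishing cycles}
Let $f$ be a polynomial on a vector space $E$. Let $i$ be the inclusion of $\{f=0\}$, and $j$ that of its complement. For a complex $\cG$ on $E$, define a function on $E(\Fq)$ by
\[
\Psi_f\cG(x)=q\,(i_*i^*\cG)(x)-(i_*i^!\cG)(x).
\]

\begin{lemma}\label{l:Psi}
\begin{enumerate}
\item Suppose $\cG$ is pulled back along a morphism $\beta:E\to\cZ$ to an algebraic stack, and $(\beta,f):E\to\cZ\times\mathbb A^1$ is smooth at $x$. Then $\Psi_f\cG(x)=0$.
\item Let $\Gm$ act linearly on $E$. Suppose $\cG$ is equivariant and $f(t\cdot x)=t^mf(x)$ with $m>0$. Then for $x_0\in E_0(\Fq)$,
\[
\sum_{x\in x_0+E_{>0}}\Psi_f\cG(x)=\sum_{x\in x_0+E_{>0}}\cG(x)\sum_{t\in\Fq^\times}\psi(tf(x)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Near $x$ we have $i^!\cG\cong i^*\cG(-1)[-2]$.

(2) The triangle $i_*i^!\cG\to\cG\to j_*j^*\cG$ gives
\[
\Psi_f\cG(x)=\cG(x)\sum_{t\in\Fq^\times}\psi(tf(x))+(j_*j^*\cG)(x).
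\]
By Braden's theorem \cite{Br}, the following two operations agree on equivariant complexes: $*$-restriction to $E_{\ge0}$ followed by $!$-pushforward to $E_0$, and $!$-restriction to $E_{\le0}$ followed by $*$-pushforward to $E_0$. Since $m>0$, the function $f$ vanishes on $E_{\le0}$. Hence the second operation kills $j_*j^*\cG$, and so does the first. The sum of $(j_*j^*\cG)(x)$ over $x_0+E_{>0}$ is therefore zero.
\end{proof}

\subsection{Hypotheses}\label{ss:hyp}
Let $H$ be a group as in \S\ref{ss:conv}. Let $N$ be a representation of $H$, with $p$ large in terms of its dimension and degree. Let $\mu:N\to\frh$ be an equivariant polynomial map, and put $f_\xi(v)=\langle\mu(v),\xi\rangle$ for $\xi\in\frh$. Let $\cK$ be an $H^\circ$-equivariant complex on $N$. We assume:
\begin{enumerate}
\item[(a)] There is a linear $\Gm$-action on $N$ with positive weights that commutes with $H$. For this action $\cK$ is equivariant and $\mu$ is homogeneous of positive weight.
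\item[(b)] $\cK$ is pulled back along a smooth morphism $\beta:N\to\cZ$ such that $(\beta,f_\xi)$ is smooth at $v$ whenever $\xi\cdot v\ne0$.
\end{enumerate}

\begin{theorem}\label{th:cone}
Under these hypotheses,
\[
\int_{\cB(H)}|U_\la|^{-1}\!\!\sum_{\substack{v\in\Null(N)\cap N_{\ge0}\\ \mu(v)\in\fru_\la}}\!\!\cK(v)
=\sum_{\ph}q^{-2d_\ph}\st(H_\ph)\sum_{v\in N_{<0}}\cK(v)\psi(f_{e_\ph}(v)).
\]
Weights are taken for $\la$ on the left and for $\la_\ph$ on the right, and $U_\la$, $\ph$, $d_\ph$ refer to $H$.
\end{theorem}

\begin{proof}
We may assume $H$ connected. Let $\cN\subset\frh$ be the nilpotent cone. On $E=N\oplus\frh$ put
\[
f(v,\xi)=f_\xi(v),\qquad \cG=\cK\boxtimes(\Ql)_{\cN},\qquad\Psi=\Psi_f\cG.
\]
We show that $\st(H)\Psi(0,0)$ equals $(q-1)q^{\dim\cN}$ times each side of the identity.

\emph{Step 1: the support.} By (b) and Lemma \ref{l:Psi}(1), $\Psi$ is supported on pairs with $\xi\in\cN$ and $\xi\cdot v=0$. We claim that such a pair lies in $\Null(E)$ as soon as $v\in\Null(N)$. Let $\la$ be Kempf's optimal cocharacter for $v$ (trivial if $v=0$). The stabilizer of $v$ lies in $P_\la$ \cite{Ke}, so $\xi\in\frp_\la$. Thus $\xi$ lies in the nilradical of a Borel subgroup $B\subset P_\la$. After conjugating $\la$ in $P_\la$, we may assume that it lies in a maximal torus of $B$. A large multiple of $\la$ plus a strictly dominant cocharacter then contracts both $v$ and $\xi$ to zero.

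\emph{Step 2: the left side.} By Lemma \ref{l:building}(1),(2) and Step 1,
\[
\st(H)\Psi(0,0)=\sum_{x\in\Null(E)}\Psi(x)\int_{D_x}1
=\int_{\cB(H)}\ \sum_{v\in\Null(N)\cap N_{\ge0}}\ \sum_{\xi\in\frp_\la}\Psi(v,\xi).
\]
It suffices to compute the integrand at integral $\la$. Let $\Gm$ act on $E$ by
\[
t\cdot(v,\xi)=\bigl(\la(t)^2v,\ t\Ad(\la(t)^2)\xi\bigr).
\]
Then $f$ has weight one, $E_0=N_0$ and $E_{>0}=N_{>0}\oplus\frp_\la$. The set $\Null(N)\cap N_{\ge0}$ is a union of cosets of $N_{>0}$. By Lemma \ref{l:Psi}(2), the integrand is
\[
(q-1)\sum_{v\in\Null(N)\cap N_{\ge0}}\cK(v)\sum_{\xi\in\cN\cap\frp_\la}\psi(\langle\mu(v),\xi\rangle).
\]
Here $\mu(v)$ is a nilpotent element of $\frp_\la$, and $\cN\cap\frp_\la=\cN_\la+\fru_\la$, where $\cN_\la$ is the nilpotent cone of $\frl_\la$. By \cite{Sp}, the Fourier transform of the characteristic function of $\cN_\la$ is supported on semisimple elements, and $|\cN_\la|=q^{\dim\cN_\la}$. So the inner sum is $q^{\dim\cN}|U_\la|^{-1}$ if $\mu(v)\in\fru_\la$, and zero otherwise. This gives the left side.

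\emph{Step 3: decomposition by nilpotent orbits.} If a complex is equivariant for a contracting $\Gm$-action, its stalk at the origin is its global cohomology. By (a), this gives
\[
(i^!\cG)_{(0,0)}=R\Gamma_{\{f=0\}}(E,\cG).
\]
Stratify $\cN$ by orbits $\cO$. Since $\cN$ is rationally smooth \cite{BM}, the $!$-restriction of its constant sheaf to an orbit of codimension $c$ is $\Ql(-c)[-2c]$. Hence
\[
(i^!\cG)(0,0)=\sum_{\cO}q^{\codim\cO}\,\bigl[R\Gamma_{\{f=0\}}(N\times\cO,\cK\boxtimes\Ql)\bigr],
\]
where only Frobenius-stable orbits contribute. Compute each term by first pushing forward to $\cO$. The result is an equivariant complex. By homogeneity of $\cO$, its stalk at $e$ is $R\Gamma_{\{f_e=0\}}(N,\cK)$. By (a) again, the trace on this stalk is $q\cK(0)-\Psi_{f_e}\cK(0)$.

The same stratification gives $\sum_\cO q^{\codim\cO}[R\Gamma(\cO,\Ql)]=[R\Gamma(\cN,\Ql)]=1$. So the terms $q\cK(0)$ cancel in $\Psi(0,0)=q\cK(0)-(i^!\cG)(0,0)$, and Lemma \ref{l:homog} yields
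\begin{equation}\label{eq:orbits}
\st(H)\Psi(0,0)=\sum_{e\in\cN}q^{\dim\cN-\dim\Ad(H)e}\,\st(H_e)\,\Psi_{f_e}\cK(0).
\end{equation}

\emph{Step 4: the right side.} The unipotent radical of $H_e$ acts simply transitively on the triples $\ph$ with $e_\ph=e$, and each $H_\ph$ is a Levi factor of $H_e$. Thus $\st(H_e)=\sum_{e_\ph=e}\st(H_\ph)$.

Fix such a $\ph$. The function $\Psi_{f_e}\cK$ is supported on the kernel of $e$, which meets $N_{<0}$ only in $0$. Under $\la_\ph^{-1}$ the function $f_e$ has weight two. Lemma \ref{l:Psi}(2) gives
\[
\Psi_{f_e}\cK(0)=\sum_{v\in N_{<0}}\Psi_{f_e}\cK(v)=\sum_{t\in\Fq^\times}\sum_{v\in N_{<0}}\cK(v)\psi(f_{te}(v)).
\]
Rescaling the nilpotent elements of a triple by $t^{\pm1}$ changes neither $\la_\ph$ nor $H_\ph$. So, on substituting into \eqref{eq:orbits}, the sum over $t$ becomes a factor $q-1$. This gives the right side.
\end{proof}

\section{Local structure of the space of Stokes data}\label{s:local}

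\subsection{Notation}
Let $\si\in Y(G)$ be a rational point with $\Pi(\si)=1$ and closed orbit. Put $H=G_\si$, and write $\frg=\frh\oplus\frh^\perp$. Let $Y_\si$ be the variety of points whose orbit closure contains $\si$.

Let $(\theta_i,h_i)$ be the formal part of $\si_i$, and $h_i=s_i\exp(n_i)$ the Jordan decomposition. Let $Z_i$ be the centralizer of $\theta_i$ and $s_i$ in $G$. It is reductive and contains $H$. Since $h_i$ acts on the image of $\theta_i$ with finite order, $n_i$ lies in $\frz_i$. Complete $n_i$ to an $H$-fixed $\sltwo$-triple in $\frz_i$, with opposite nilpotent $n_i^-$ and cocharacter $\la_i$. Let
\[
\cS_i=n_i+\ker\bigl(\mathrm{ad}\,n_i^-|_{\frz_i}\bigr)
\]
be the Slodowy slice. We regard it as a representation of $H$ with origin $n_i$. Note that $\pr_\frh(n_i)=0$, because $\la_i$ centralizes $\frh$.

\begin{prop}\label{p:model}
Over a field of characteristic zero, or over $\Fq$ as in \S\ref{ss:conv}, there is a symplectic representation $V$ of $H$, with quadratic moment map $\mu_V$, having the following property. Put
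\[
N=V\times\prod_i\cS_i,\qquad\mu(w,x_1,\dots,x_k)=\mu_V(w)+\sum_i\pr_\frh(x_i).
\]
There is a $G$-isomorphism
\[
G\times^H\Null(\frh^\perp\oplus N)\xrightarrow{\ \sim\ }Y_\si
\]
sending $[1,0]$ to $\si$. If $y$ is the image of $[1,(x_0,v)]$, where $v=(w,x_1,\dots,x_k)$, then:
\begin{enumerate}
\item $\Pi(y)=\exp(x_0+\mu(v))$;
\item the formal part of $y_i$ is conjugate to $(\theta_i,s_i\exp x_i)$, by an element of $G$ that is an $H$-equivariant regular function of $(x_0,v)$.
\end{enumerate}
The dimension and degree of $V$ are bounded independently of the field and of $\si$.
\end{prop}

\begin{proof}
Assume first that the ground field $K$ has characteristic zero.

\emph{Framing.} Let $L_i$ be the centralizer of $\theta_i$. Let $Y^\sharp$ be the variety of points $y\in Y(G)$ together with elements $c_i\in G$ conjugating the formal part of $y_i$ to a pair of the form $(\theta_i,h_i')$. It is a $\prod L_i$-torsor over an open and closed subset of $Y(G)$ containing $Y_\si$. We lift $\si$ by taking $c_i=1$.

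The variety $Y^\sharp$ is the space of framed Stokes local systems on the curve with one additional regular singularity. By \cite[Theorem 1]{BY}, it is a smooth affine twisted quasi-Hamiltonian space for $G\times\prod L_i$, with moment map $(\Pi,h_1'^{-1},\dots,h_k'^{-1})$. For regular singularities this is the construction of \cite{AMM}. If $G$ is disconnected, each component is a space of \cite{BY} for a local system of groups with fiber $G^\circ$. The two-form is a universal expression in Maurer--Cartan forms and the trace form. It is therefore defined over $K$ and invariant under the whole group.

\emph{Cross-section.} Let $Y'\subset Y^\sharp$ be defined by $h_i'\in s_iZ_i$ for all $i$. The group $\mathbf Z=G\times\prod Z_i$ acts on it. Let $Y'_\si$ be the set of points whose $\mathbf Z$-orbit closure contains $\si$.

The conjugation map $L_i\times^{Z_i}s_iZ_i\to s_iL_i$ is \'etale at the points $s_iu$ with $u$ unipotent. It maps the subvariety induced from these points isomorphically onto the set of elements whose semisimple part is $L_i$-conjugate to $s_i$. Hence
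\[
Y_\si=Y'_\si\Big/\prod Z_i,
\]
the orbit $\mathbf Z\si=\mathbf Z/H$ is closed, and $Y'$ is smooth along it.

Near this orbit $Y'$ is a quasi-Hamiltonian $\mathbf Z$-space, by the cross-section theorem \cite[\S7]{AMM}. After the factors $s_i$ are removed, its moment map is unipotent on the orbit. So the logarithm of the moment map is defined on the formal completion of $Y'$ along the orbit. By \cite[\S3]{AMM}, the completion is then a Hamiltonian $\mathbf Z$-space with that logarithm as moment map. (Both results of \cite{AMM} are computations with invariant forms, and apply to algebraic forms.) The value of the moment map at $\si$ is $(0,-n_1,\dots,-n_k)$.

\emph{The model.} Let $T$ be the tangent space to the orbit at $\si$, and let $V=T^\perp/(T\cap T^\perp)$ be the symplectic normal space. The product of $\mathbf Z$ with the Slodowy slice $\frg\times\prod(-\cS_i)$ is a symplectic subvariety of $T^*\mathbf Z$. Multiply it by $V$ and reduce by $H$. We get the Hamiltonian $\mathbf Z$-variety
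\[
\mathbf M=\mathbf Z\times^H\{(x,v)\in\frg\times N:\pr_\frh(x)=\mu(v)\}\cong\mathbf Z\times^H(\frh^\perp\oplus N).
\]
Its moment map sends $[1,(x_0,v)]$ to $(x_0+\mu(v),-x_1,\dots,-x_k)$. The point $[1,0]$ has the same stabilizer, moment value and symplectic normal space as $\si$.

By the symplectic slice theorem, these three data determine a Hamiltonian space formally along a closed orbit; see \cite{Lo}, and \cite[\S5]{Kn} for the formal Darboux theorem. The proof matches the tangent spaces by choosing $H$-stable complements, and then applies Moser's argument. Both steps work over $K$ and for disconnected groups. So the completions of $Y'$ and $\mathbf M$ are equivariantly isomorphic, compatibly with the moment maps.

The locally finite functions on the completion along a closed orbit are obtained from the coordinate ring by completing the ring of invariants \cite{Lu1}. Dividing by the maximal ideal of the invariants, we obtain
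\[
Y'_\si\cong\mathbf Z\times^H\Null(\frh^\perp\oplus N).
\]
Now divide by $\prod Z_i$. Compatibility with the moment maps gives (1) and (2), with the $c_i$ as conjugating elements.

\emph{Large characteristic.} The formation of $Y_\si$ and of null cones is constructible in families. So, for a given bound on the dimension of $V$ and the degrees of all the maps, the proposition is a first order statement about the ground field, $G$ and $\si$. Suppose it failed along a sequence in which both $p$ and the bound tend to infinity. The ultraproduct has characteristic zero, so the statement holds there with some bound. This contradicts \L o\'s's theorem.
\end{proof}

Let $\pi:Y_\si\to G\si$ be the projection given by the proposition. If $\si'$ is another rational point of $G\si$, we can twist all the data by the $H$-torsor $\{c\in G:c\si=\si'\}$. Thus $\pi^{-1}(\si')$ has the same description relative to $\si'$.

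\begin{lemma}\label{l:sheaf}
Let $F$ be admissible. On $\pi^{-1}(\si)$, the function $F$ is a linear combination of functions $(x_0,v)\mapsto\cK(v)$, where $(N,\mu,\cK)$ satisfies the hypotheses of \S\ref{ss:hyp}.
\end{lemma}

\begin{proof}
On $\Null(N)$ each $x_i$ is nilpotent. The function $x\mapsto F_i(\theta_i,s_i\exp x)$ on nilpotent elements of $\frz_i(\Fq)$ is $Z_i^\circ(\Fq)$-invariant. So it is a combination of trace functions of sheaves $\cF_i$, each the extension by zero of an equivariant local system on a nilpotent $Z_i^\circ$-orbit. Let $\cK$ be the pullback of $\boxtimes_i\cF_i$ along the smooth map $\beta:N\to\prod[\frz_i/Z_i^\circ]$. By Proposition \ref{p:model}(2), $F$ is a combination of the trace functions of such $\cK$.

For (a), let $t$ act on $V$ by scaling and on $\cS_i$ by $t^2\Ad(\la_i(t)^{-1})$. The weights are positive and $\mu$ has weight two. Equivariant local systems on nilpotent orbits are equivariant for scaling by $t^2$, so $\cK$ is equivariant.

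For (b), suppose $\xi\cdot v\neq0$. We must show that $df_\xi$ is nonzero along the fiber of $\beta$. If $\xi\cdot w\ne0$, it is nonzero along $V$. Otherwise $[x_i,\xi]\ne0$ for some $i$. Write $x=x_i$ and $\frz=\frz_i$, and let $\mathfrak k=\ker(\mathrm{ad}\,n_i^-)=[n_i^-,\frz]^\perp$ be the tangent space to $\cS_i$. We have
\[
\frz=\mathfrak k\oplus[x,[n_i^-,\frz]].
\]
Indeed, this holds at $x=n_i$, and it is an open condition preserved by the contracting action. Choose $a\in\frz$ with $\langle a,[x,\xi]\rangle\ne0$, and then $b\in[n_i^-,\frz]$ with $[a+b,x]\in\mathfrak k$. This vector is tangent to the fiber of $\beta$. Since $H$ preserves $\cS_i$, we have $[x,\xi]\in\mathfrak k$. Hence
\[
df_\xi([a+b,x])=\langle a+b,[x,\xi]\rangle=\langle a,[x,\xi]\rangle\ne0.\qedhere
\]
\end{proof}

\section{Proof of the main results}\label{s:proof}

We begin with two properties of the coefficients \eqref{eq:FJ}. Fix $\ph$, and write $U=U_\ph$ and $e=e_\ph$.

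\begin{lemma}\label{l:factor}
Let $\si\in Y(G_\ph)(\Fq)$ satisfy $\Pi(\si)=1$. Summing over the lifts $y\in Y(G_\ph U)$ of $\si$, we have
\[
\sum_yF(y)\,\psi(\langle\log\Pi(y),e\rangle)=q^{(2g+k)d_\ph}F_\ph(\si).
\]
\end{lemma}

\begin{proof}
The set of lifts and the function $F$ are invariant under conjugation by $U(\Fq)$. The average of $\psi(\langle\log u,e\rangle)$ over the $U(\Fq)$-conjugates of $u$ is $\tr\omega(u)/\dim\omega$. So the left side is the normalized trace of the operator $\sum_yF(y)\omega(\Pi(y))$. This operator is a product, with one factor for each marked point and one for each handle.

The factor at the $i$th point commutes with $\omega(U)$. By Schur's lemma it is a scalar, and by \eqref{eq:FJ} this scalar is $q^{d_\ph}F_{i,\ph}(\si_i)$. For a handle, Schur orthogonality gives
\[
\sum_{u,u'\in U}\omega([\alpha u,\beta u'])=q^{d_\ph}\sum_{u'}\tr\omega(\beta u')\,\omega(\beta u')^{-1}=q^{2d_\ph}.\qedhere
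\]
\end{proof}

\begin{lemma}\label{l:adm}
If $F$ is admissible for $G$, then $F_\ph$ is admissible for $G_\ph$.
\end{lemma}

\begin{proof}
Invariance is clear, and this settles the case without Stokes directions. In general we must show that $F_{i,\ph}(\theta,h,S_1,\dots,S_r)$ is independent of the $S_j$.

Every lift is $U$-conjugate to one of the form $(\theta,hu,S_1u_1,\dots,S_ru_r)$, where $u\in U$ centralizes $\theta$ and $u_j\in U\cap\Sto_j(\theta)$. The value of $F_i$ on it depends only on $(\theta,hu)$. Write $W=\bigoplus W_a$ for the grading by $\theta$. The image of $U\cap\Sto_j(\theta)$ in the Heisenberg group is the isotropic subspace $\frs_j=\bigoplus_{a\in\Sigma_j}W_a$. So, for fixed $u$, it suffices to show that the average over $\bigoplus_j\frs_j$ of
\[
\tau(x_1,\dots,x_r)=\tr\omega(hu\,S_rx_r\cdots S_1x_1)
\]
is independent of the $S_j$.

Extend the indices to $\ZZ$ by $d_{j+r}=d_j+2\pi$. For $0<\epsilon\ll\delta\ll1$, let $\kappa_j(a)$ be the real part of $a$ at the point with modulus $\epsilon$ and argument $d_j+\delta$. It is additive in $a$. For a nonzero weight $a$ of $\frg$, its leading term shows that:
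\begin{enumerate}
\item[(i)] $\kappa_j(a)\ne0$, and $\kappa_j(a)<0$ if $a\in\Sigma_j$;
\item[(ii)] if $\kappa_j(a)<0$ and $a\notin\Sigma_j$, then $\kappa_{j'}(a)<\kappa_j(a)$ for one of $j'=j\pm1$.
\end{enumerate}
In (ii) one moves towards the nearest direction along which the leading term is real and negative.

Put $\Lambda_j=\bigoplus_{\kappa_j(a)<0}W_a$. This space is isotropic and contains $\frs_j$, and $\Lambda_j^\perp=\Lambda_j\oplus W_0$. The operator $S_j-1$ strictly lowers $\kappa_j$. The element $h$ identifies $\Lambda_{j+r}$ with $\Lambda_j$, compatibly with the functions $\kappa$.

Regard $\tau$ as a function on $\Lambda=\bigoplus_{j=1}^r\Lambda_j$, and write $x[j]$ for a vector placed in the $j$th summand. For $x\in\Lambda_j\cap\Lambda_{j+1}$, the relation $xS_j=S_j(S_j^{-1}x)$ shows that $\tau$ is invariant under translation by
\[
x[j+1]-(S_j^{-1}x)[j].
\]
For $j=r$ we use the identification by $h$, the cyclicity of the trace, and the fact that the image of $u$ commutes with $W_a$ for $a\ne0$. Let $D$ be the span of these vectors.

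We claim that $D+\bigoplus_j\frs_j=\Lambda$. Take $x\in W_a\subset\Lambda_j$ with $a\notin\Sigma_j$, and choose $j'$ as in (ii). Modulo $D$, the vector $x[j]$ equals
\[
x[j+1]+(x-S_j^{-1}x)[j]\quad\text{if }j'=j+1,\qquad (S_{j-1}^{-1}x)[j-1]\quad\text{if }j'=j-1.
\]
Every term here has $\kappa$-value smaller than $\kappa_j(a)$. Only finitely many values occur, so the claim follows by induction.

It follows that the average of $\tau$ over $\bigoplus_j\frs_j$ equals its average over $\Lambda$. The latter is
\[
\tr\bigl(\omega(hu)\,\omega(S_r)Q_r\cdots\omega(S_1)Q_1\bigr),
\]
where $Q_j$ is the projector onto the $\Lambda_j$-invariants. The element $S_j$ is unipotent, preserves $\Lambda_j$, and acts trivially on $\Lambda_j^\perp/\Lambda_j$. Such an element acts trivially on the $\Lambda_j$-invariants of the Weil representation \cite[Theorem 2.4]{Ge}. Thus $\omega(S_j)Q_j=Q_j$, and the $S_j$ disappear from the expression.
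\end{proof}

\subsection{Proof of Theorem \ref{th:id}}
By \eqref{eq:A} and Lemma \ref{l:factor}, we must prove
\begin{equation}\label{eq:global}
\begin{split}
\int_{\cB(G)}&|U_\la|^{-1}\sum_{\substack{y\in Y(P_\la)\\ \Pi(y)\in U_\la}}F(y)\\
&=\sum_{\si}\sum_{\ph:\SL_2\to G_\si}q^{-2d_\ph}\st((G_\si)_\ph)\sum_{y}F(y)\psi(\langle\log\Pi(y),e_\ph\rangle).
\end{split}
\end{equation}
Here $\si$ runs over the points of $\Pi^{-1}(1)$ with closed $G$-orbit, and the last sum runs over the lifts of $\si$ to $Y(G_\ph U_\ph)$. We have used that $G_\ph\si$ is closed if and only if $G\si$ is closed.

For $y$ occurring on the left, the closed orbit in $\overline{Gy}$ lies in $\Pi^{-1}(1)$. It has a rational point, by \cite{Ke}. Choose a projection $\pi$ as in Section \ref{s:local} for each such orbit. Then the left side also becomes a sum over $\si$, the term of $\si$ coming from $y\in\pi^{-1}(\si)$. We compare the two terms for a fixed $\si$. Let $H=G_\si$, and mark objects formed in $H$ by a superscript $H$. By Lemma \ref{l:sheaf} and linearity, Theorem \ref{th:cone} applies to the function $F$ on $\pi^{-1}(\si)$, which we write as $\cK(v)$.

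\emph{The left side.} Let $y=[1,(x_0,v)]$. If $y\in Y(P_\la)$, then $\si=\pi(y)\in Y(P_\la)$. By Lemma \ref{l:building}(3), $\la$ lies in $\cB(H)$. For a cocharacter $\la$ of $H$, the conditions $y\in Y(P_\la)$ and $\Pi(y)\in U_\la$ become
\[
x_0\in\frh^\perp_{>0},\qquad v\in\Null(N)\cap N_{\ge0},\qquad\mu(v)\in\frh_{>0}.
\]
There are $|U_\la|/|U_\la^H|$ choices of $x_0$. So the term of $\si$ is the left side of Theorem \ref{th:cone}.

\emph{The right side.} Fix $\ph:\SL_2\to H$, take weights for $\la_\ph$, and write $e=e_\ph$. The lifts of $\si$ are the points attracted to $\si$ by $\la_\ph^{-1}$. By Lemma \ref{l:building}(3) and Proposition \ref{p:model}, they form the variety $U_\ph\times^{U^H_\ph}(\frh^\perp_{<0}\oplus N_{<0})$. The last sum in \eqref{eq:global} is therefore
\[
|U_\ph^H|^{-1}\sum_{u\in U_\ph}\ \sum_{x_0\in\frh^\perp_{<0}}\ \sum_{v\in N_{<0}}\cK(v)\,\psi\bigl(\langle x_0+\mu(v),\Ad(u^{-1})e\rangle\bigr).
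\]
Only the part of $\Ad(u^{-1})e$ of positive weight matters. That part is $e-[b,e]$, where $b=(\log u)_{-1}$. The sum over $x_0$ vanishes unless $[b,e]\in\frh$. This means $b\in\frh$, since $\mathrm{ad}\,e$ preserves $\frh^\perp$ and is injective in weight $-1$.

If $b\in\frh$, then $\exp(b)\in H^\circ$ preserves $N_{<0}$ and $\cK$, so we may replace $\Ad(u^{-1})e$ by $e$. The number of such $u$ is $|U_\ph|q^{-\dim\frh^\perp_{-1}}$. We obtain
\[
q^{2\dim\frh^\perp_{<0}-\dim\frh^\perp_{-1}}\sum_{v\in N_{<0}}\cK(v)\psi(f_e(v)).
\]
The exponent is $2d_\ph-2d_\ph^H$. So the term of $\si$ is the right side of Theorem \ref{th:cone}. This proves \eqref{eq:global}.\qed

\subsection{Proof of Theorem \ref{th:count}}
By Lemma \ref{l:adm}, we can apply Theorem \ref{th:id} repeatedly. Induction on the dimension shows that the coefficient of $\mathsf m(L)$ in \eqref{eq:count} is $\sC(L,F|_L)$. By M\"obius inversion, it remains to prove that for every connected $G$,
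\begin{equation}\label{eq:levi}
\sC(G,F)=\sum_L\st(Z(L))\,\sI(L,F|_L).
\end{equation}

By the Hilbert--Mumford criterion, $y\in Y(L)$ is irreducible for $L$ if and only if $Ly$ is closed and $L_y^\circ=Z(L)^\circ$. Equivalently, $Gy$ is closed and $Z(L)^\circ$ is a maximal torus of $G_y$. So for $y$ with closed orbit, taking centralizers gives a bijection from the maximal $\Fq$-tori $T$ of $G_y$ to the Levi subgroups in which $y$ is irreducible. Finally $\sum_T\st(T)=\st(G_y)$. This follows by taking degrees in the Deligne--Lusztig expansion of the trivial character of $G_y^\circ(\Fq)$ \cite[\S7.6]{Ca}, and it proves \eqref{eq:levi}.\qed

\subsection{Proof of Theorem \ref{th:DS}}
The points $y$ with $\Pi(y)=1$ and formal parts in the $\cC_i$ form a scheme of finite type over $R$. For each proper standard parabolic $P$, the map $G\times^PY(P)\to Y(G)$ is proper. So the irreducible solutions form an open subscheme $X$.

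Shrink $\mathrm{Spec}\,R$ so that all residue characteristics are large, and so that the geometric fibers of $X$ are either all empty or all have the same dimension and the same number of top-dimensional components. By Theorem \ref{th:count}, the right side of \eqref{eq:count} is $\pm|X(\Fq)|$. This gives the equivalence.

Every orbit in $X(\CC)$ is irreducible of dimension $\dim G/Z(G)$. If there are finitely many orbits, they are the components of $X(\CC)$. The last statement then follows from the Lang--Weil estimate.\qed

\section{Special cases and the additive problem}\label{s:ex}

\subsection{When the nilpotent terms vanish}
Let $F_i$ be the characteristic function of a formal type $(\theta_i,s_i\exp n_i)$. Lifting from $G_\ph$ to $G_\ph U_\ph$ does not change the conjugacy class of the pair formed by $\theta$ and the semisimple part of $h$. So $F_{i,\ph}=0$ unless a conjugate of $\ph$ centralizes $\theta_i$ and $s_i$.

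In particular, only the terms with $t=0$ survive in \eqref{eq:count} if one singularity is isoclinic, or is regular with regular semisimple monodromy. If one singularity is elliptic isoclinic, the proper Levi and parabolic subgroups contribute nothing either. The formula then reduces to $\sI=\sT$. This is the elliptic case of \cite{JY,KW}.

\subsection{Unipotent classes in $\PGL_2$}
Let $G=\PGL_2$ and $g=0$, and let every $F_i$ be the characteristic function of the regular unipotent class. It vanishes on all tori, so only $L=G$ contributes. The character table gives
\[
\frac{q^2\,\sT(G,F)}{|G|}=2(q^2-1)^{k-2}+\frac{q-3}{2}(q-1)^{k-2}+\frac{q-1}{2}(-q-1)^{k-2}.
\]
In the same normalization, the Borel subgroups contribute $-(q-1)^{k-1}$. There are $|G|$ nonzero triples. Each has $G_\ph=1$, $d_\ph=1$ and $F_{i,\ph}=-1/q$, so together they contribute $-(-1)^k$. Hence
\[
\frac{q^2\,\sI(G,F)}{|G|}=2(q^2-1)^{k-2}-\frac{q+1}{2}(q-1)^{k-2}+\frac{q-1}{2}(-q-1)^{k-2}-(-1)^k.
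\]
For $k=2,3,4$ this gives $\sI/|G|=0$, $1$ and $2q^2-3$. The unique solution for $k=3$ is the projective monodromy of the Legendre family. Without the nilpotent term, none of these values would be an integer.

\subsection{Type $G_2$}
Dividing by group orders turns Theorem \ref{th:id} into a sum over rational nilpotent orbits. Write $\mathsf c(K)=\sC(K,-)/|K|$, evaluated on the appropriate $F_\ph$, and put $m=2g-2+k$. For $G=G_2$ the identity reads
\[
\begin{split}
\mathsf c(G)=\frac{\sA(G,F)}{|G|}&-q^{3m}\mathsf c(\SL_2)-q^{4m}\mathsf c(\SL_2)\\
&-q^{5m}\bigl(\mathsf c(S_3)+\mathsf c(\ZZ/2)+\mathsf c(\ZZ/3)\bigr)-q^{6m}\mathsf c(1).
\end{split}
\]
The correction terms belong to the orbits $A_1$ and $\tilde A_1$, the three rational forms of $G_2(a_1)$, and the regular orbit. For the finite groups, $\sC$ is just the Frobenius count $\sT$.

\subsection{The additive problem}
The additive problem asks for elements of given adjoint orbits that have sum zero and lie in no common proper parabolic subalgebra. Put $g=0$ and $Y_i(G)=\frg$, and let $\Pi$ be the sum map, the equation now being $\Pi=0$. Admissible functions are the invariant functions on $\frg(\Fq)$. Replace \eqref{eq:frob} and \eqref{eq:FJ} by
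\begin{gather*}
\sT(G,F)=|\frg|^{-1}\sum_{\xi\in\frg}\ \prod_{i=1}^k\ \sum_{x\in\frg}F_i(x)\psi(\langle x,\xi\rangle),\\
F_{i,\ph}(x)=q^{-d_\ph}\sum_{u\in\fru_\ph}F_i(x+u)\psi(\langle u,e_\ph\rangle).
\end{gather*}

\begin{theorem}\label{th:add}
With these definitions, Theorems \ref{th:id}, \ref{th:count} and \ref{th:DS} hold for the additive problem with arbitrary adjoint orbits.
\end{theorem}

\begin{proof}
In Proposition \ref{p:model}, take $Y^\sharp=(T^*G)^k$, which is already a Hamiltonian $G\times G^k$-space. Use the cross-sections $s_i+\frz_i$ at the semisimple parts of the entries of $\si$. The same model results, with $\Pi(y)=x_0+\mu(v)$ and with $y_i$ conjugate to $s_i+x_i$. Lemma \ref{l:sheaf} is unchanged. Lemma \ref{l:factor} holds because $\psi$ is additive, and Lemma \ref{l:adm} is immediate. The rest of Section \ref{s:proof} applies with $\Pi$ in place of $\log\Pi$.
\end{proof}

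\begin{thebibliography}{BDIKP}

\bibitem[AMM]{AMM} A. Alekseev, A. Malkin, E. Meinrenken, \emph{Lie group valued moment maps}, J. Differential Geom. 48 (1998).

\bibitem[BY]{BY} P. Boalch, D. Yamakawa, \emph{Twisted wild character varieties}, arXiv:1512.08091.

\bibitem[BM]{BM} W. Borho, R. MacPherson, \emph{Partial resolutions of nilpotent varieties}, Ast\'erisque 101--102 (1983).

\bibitem[BSV]{BSV} T. Bozec, O. Schiffmann, E. Vasserot, \emph{On the number of points of nilpotent quiver varieties over finite fields}, arXiv:1701.01797.

\bibitem[Br]{Br} T. Braden, \emph{Hyperbolic localization of intersection cohomology}, Transform. Groups 8 (2003).

\bibitem[BDIKP]{BDIKP} C. Bu, B. Davison, A. Ib\'a\~nez N\'u\~nez, T. Kinjo, T. P\u{a}durariu, \emph{Cohomology of symmetric stacks}, preprint (2025).

\bibitem[Ca]{Ca} R. Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.

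\bibitem[CB]{CB} W. Crawley-Boevey, \emph{On matrices in prescribed conjugacy classes with no common invariant subspace and sum zero}, Duke Math. J. 118 (2003).

\bibitem[CH]{CH} W. Crawley-Boevey, A. Hubery, \emph{The Deligne--Simpson problem}, arXiv:2509.11998.

\bibitem[CS]{CS} W. Crawley-Boevey, P. Shaw, \emph{Multiplicative preprojective algebras, middle convolution and the Deligne--Simpson problem}, Adv. Math. 201 (2006).

\bibitem[Da]{Da} B. Davison, \emph{The critical CoHA of a quiver with potential}, Q. J. Math. 68 (2017).

\bibitem[Ge]{Ge} P. G\'erardin, \emph{Weil representations associated to finite fields}, J. Algebra 46 (1977).

\bibitem[Ha]{Ha} T. Hausel, \emph{Betti numbers of holomorphic symplectic quotients via arithmetic Fourier transform}, arXiv:math/0511163.

\bibitem[HLR]{HLR} T. Hausel, E. Letellier, F. Rodriguez-Villegas, \emph{Arithmetic harmonic analysis on character and quiver varieties}, Duke Math. J. 160 (2011).

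\bibitem[He]{He} L. Hennecart, \emph{The Deligne--Simpson problem via 2-Calabi--Yau categories}, arXiv:2604.06991.

\bibitem[Hi]{Hi} K. Hiroe, \emph{Linear differential equations on the Riemann sphere and representations of quivers}, Duke Math. J. 166 (2017).

\bibitem[JY]{JY} K. Jakob, Z. Yun, \emph{A Deligne--Simpson problem for irregular $G$-connections over $\PP^1$}, arXiv preprint (2023).

\bibitem[KNWG]{KNWG} M. Kamgarpour, G. Nam, B. Whitbread, S. Giannini, \emph{Counting points on generic character varieties}, preprint (2024).

\bibitem[KW]{KW} M. Kamgarpour, B. Whitbread, \emph{Counting points on braid varieties and the Deligne--Simpson problem}, arXiv:2603.20499.

\bibitem[Kat]{Kat} N. Katz, \emph{Rigid local systems}, Ann. of Math. Studies 139, Princeton, 1996.

\bibitem[Kaw]{Kaw} N. Kawanaka, \emph{Generalized Gelfand--Graev representations and Ennola duality}, Adv. Stud. Pure Math. 6 (1985).

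\bibitem[Ke]{Ke} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978).

\bibitem[Kn]{Kn} F. Knop, \emph{Weyl groups of Hamiltonian manifolds, I}, arXiv:dg-ga/9712010.

\bibitem[KS]{KS} M. Kontsevich, Y. Soibelman, \emph{Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants}, Commun. Number Theory Phys. 5 (2011).

\bibitem[Ko]{Ko} V. Kostov, \emph{The Deligne--Simpson problem---a survey}, J. Algebra 281 (2004).

\bibitem[Lo]{Lo} I. Losev, \emph{Symplectic slices for actions of reductive groups}, Sb. Math. 197 (2006).

\bibitem[Lu1]{Lu1} D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France 33 (1973).

\bibitem[Lu2]{Lu2} D. Luna, \emph{Adh\'erences d'orbite et invariants}, Invent. Math. 29 (1975).

\bibitem[MR]{MR} J. Martinet, J.-P. Ramis, \emph{Elementary acceleration and multisummability I}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 54 (1991).

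\bibitem[MoR]{MoR} S. Mozgovoy, M. Reineke, \emph{Arithmetic of character varieties of free groups}, Internat. J. Math. 26 (2015).

\bibitem[Se]{Se} J.-P. Serre, \emph{Compl\`ete r\'eductibilit\'e}, S\'eminaire Bourbaki 932, Ast\'erisque 299 (2005).

\bibitem[Sh]{Sh} C. Shu, \emph{The tame Deligne--Simpson problem}, arXiv:2509.11841.

\bibitem[Si]{Si} C. Simpson, \emph{Products of matrices}, CMS Conf. Proc. 12, 157--185.

\bibitem[Sp]{Sp} T. A. Springer, \emph{The Steinberg function of a finite Lie algebra}, Invent. Math. 58 (1980).

\end{thebibliography}

\end{document}
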